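\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\Cov}{\mathsf{Cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathsf{Pr}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}

\title{An Elementary Proof of the Matrix Bernstein Inequality\\
for Strong Rayleigh Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kathuria proved a matrix Bernstein inequality for Lipschitz matrix valued
functions under homogeneous strong Rayleigh distributions. Existing proofs go
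through either a functional inequality for a Markov chain, or the stochastic
covering property and a matrix martingale inequality. In this paper we give a
short proof that starts from the definition of a stable polynomial and uses only
calculus and the spectral theorem. The main step is to run an induction of Feder
and Mihail on the Lipschitz function itself. This shows, without constructing a
coupling, that conditioning on one element moves the mean by no more than one
swap can move the function. A second derivative bound for the trace exponential
then finishes the proof. The resulting tail is subgaussian, and it implies the
original inequality with its stated constants.
\end{abstract}

\section{Introduction}

A Lipschitz function of many independent random variables is unlikely to be far
from its mean. One expects the same when the variables repel each other, as the
edges of a random spanning tree do. The strong Rayleigh measures of Borcea,
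Br\"and\'en and Liggett \cite{BBL09} form a broad class with this behavior, which
includes spanning tree and determinantal measures. Pemantle and Peres \cite{PP14}
proved subgaussian concentration for scalar Lipschitz functions under these
measures. They reveal the elements of the random set in a random order, and they
bound the increments of the resulting martingale using a family of couplings,
whose existence they call the stochastic covering property (SCP).

For matrices, Kyng and Song \cite{KS18} proved a Chernoff bound for sums of
positive semidefinite matrices. General Lipschitz functions were treated
independently by Kathuria \cite{Kat20} and by Aoun, Banna and Youssef
\cite{ABY19}. Both papers prove a matrix Poincar\'e inequality for a Markov chain
that Hermon and Salez \cite{HS19} build out of the SCP couplings, and then bound
the trace moment generating function recursively. It was later found that a scalar
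Poincar\'e inequality always implies the matrix one \cite{GKS20,HT20}, and Huang
and Tropp \cite{HT20} replaced the recursion by a symmetrization argument.
Adamczak and Polaczyk \cite{AP21} obtained subgaussian tails by combining the SCP
with a matrix martingale inequality of Tropp \cite{Tro12}. Recently Ercan
\cite{Erc26} obtained subgaussian tails for the larger class of Lorentzian
measures, using matrix entropy and Lieb's three-matrix inequality. Our aim is to
prove the theorem of \cite{Kat20} without any of these tools.

To state the result, identify subsets of $[n]$ with vectors in $\{0,1\}^n$. A
probability measure $\pi$ on $\{0,1\}^n$ is \emph{$k$-homogeneous} if every point
of its support has exactly $k$ ones. It is \emph{strong Rayleigh} if the polynomial
\[
  g_\pi(z_1,\ldots,z_n)=\sum_{x}\pi(x)\prod_{\ell\,:\,x_\ell=1}z_\ell
\]
is \emph{stable}, meaning that it is nonzero whenever all the $z_\ell$ have
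positive imaginary part. We write $\mathbb{S}_d$ for the real symmetric $d\times d$
matrices and $\|\cdot\|$ for the spectral norm. A function
$\bF:\{0,1\}^n\to\mathbb{S}_d$ is \emph{$L$-Lipschitz} if $\|\bF(x)-\bF(y)\|$ is
always at most $L$ times the Hamming distance between $x$ and $y$.

\begin{theorem}\label{thm:main}
Let $\pi$ be a $k$-homogeneous strong Rayleigh measure on $\{0,1\}^n$ and let
$\bF:\{0,1\}^n\to\mathbb{S}_d$ be $L$-Lipschitz, where $k\geq1$ and $L>0$. For
every $t>0$,
\[
  \Prob_{x\sim\pi}\big[\|\bF(x)-\E[\bF]\|\geq t\big]
  \;\leq\;2d\exp\Big(-\frac{t^2}{8kL^2}\Big)
  \;\leq\;2d\exp\Big(-\frac{t^2}{32(kL^2+t\sqrt{k}L)}\Big).
\]
\end{theorem}

The bound on the right is Theorem 1.1 of \cite{Kat20}. (If $k=0$ or $L=0$, then
$\bF(x)$ is constant.) The middle bound also follows from \cite{Erc26}, so our
contribution is the proof. Its outline is that of \cite{PP14}, and its main step
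adapts the induction by which Feder and Mihail \cite{FM92} proved negative
association; see \cite[Section 1.5]{Pem00} for an account of their argument.
Section~\ref{sec:comparison} compares our proof with the closest earlier one.

We close the introduction with some terminology. A \emph{pinning} is an event of
positive probability of the form
\begin{equation}\label{eq:pinning}
  C=\{x:\ x_\ell=1\text{ for }\ell\in S,\ \ x_\ell=0\text{ for }\ell\in T\},
\end{equation}
where $S,T\subseteq[n]$ may be empty. Borrowing a term from \cite{FM92}, we call
$\pi$ \emph{balanced} if it is homogeneous and $\Cov(x_i,x_j\mid C)\leq0$ for all
pinnings $C$ and all $i\neq j$. By definition, a balanced measure remains balanced
when we condition on a pinning or delete a constant coordinate. Two points
\emph{differ by a swap} if one is obtained from the other by exchanging a $0$ and
a $1$. A function $\bF$ has \emph{swap bound} $v\geq0$ if
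$\|\bF(x)-\bF(y)\|\leq v$ whenever $x$ and $y$ lie in the support of $\pi$ and
differ by a swap. An $L$-Lipschitz function has swap bound $2L$.

\section{Conditional Means under Strong Rayleigh measures}

The goal of this section is to bound how far the mean of $\bF$ can move when we
learn that one element is present.

\begin{theorem}\label{thm:mean}
Let $\pi$ be balanced and let $\bF$ have swap bound $v$. For every $i$ with
$\Prob[x_i=1]>0$,
\[
  \big\|\E[\bF\mid x_i=1]-\E[\bF]\big\|\leq v.
\]
\end{theorem}

We first check that this applies to our measures. The next lemma is well known
\cite{BBL09}, and we include a direct proof. It is our only use of stability.

\begin{lemma}\label{lem:balanced}
Every homogeneous strong Rayleigh measure is balanced.
\end{lemma}

\begin{proof}
Fix a pinning $C$ as in \eqref{eq:pinning} and $i\neq j$, and put
$p_{ab}=\Prob[x_i=a,\ x_j=b\mid C]$. Then
$\Cov(x_i,x_j\mid C)=p_{00}p_{11}-p_{01}p_{10}$. We may assume that $p_{11}>0$ and
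$i,j\notin S\cup T$, since otherwise the covariance is clearly at most $0$. Write
$\iota=\sqrt{-1}$. For $\varepsilon>0$, substitute
\[
  z_i=\iota,\qquad z_j=w,\qquad
  z_\ell=\iota/\varepsilon\ \ (\ell\in S),\qquad
  z_\ell=\iota\varepsilon\ \ (\ell\in T),\qquad
  z_\ell=1+\iota\varepsilon\ \ (\text{all other }\ell).
\]
Then $(\varepsilon/\iota)^{|S|}g_\pi(z)/\Prob[C]$ is an affine function of $w$, and
by stability it has no root with $\operatorname{Im}w>0$. As $\varepsilon\to0$ the
terms with $x\notin C$ vanish, so its two coefficients converge to those of
$(p_{00}+\iota p_{10})+(p_{01}+\iota p_{11})w$. Since $p_{11}>0$, its root converges
as well, and therefore
\[
  0\;\geq\;\operatorname{Im}\Big(-\frac{p_{00}+\iota p_{10}}{p_{01}+\iota p_{11}}\Big)
  \;=\;\frac{p_{00}p_{11}-p_{01}p_{10}}{p_{01}^2+p_{11}^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:mean}}

\begin{proof}
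It suffices to show that
\begin{equation}\label{eq:scalar}
  \E[f\mid x_i=1]\leq\E[f]+v
\end{equation}
for every real valued $f$ with swap bound $v$, because we can then take
$f=\pm u^{\top}\bF u$ for each unit vector $u$. We prove \eqref{eq:scalar} by
induction on the size of the support of $\pi$.

Suppose first that only one point $y$ of the support has $y_i=1$. This includes the
base case. For each of the $k-1$ indices $j\neq i$ with $y_j=1$, negative correlation
gives $\Prob[x_j=1]\geq\Prob[x_j=1\mid x_i=1]=1$. So every point of the support
shares these $k-1$ ones with $y$, and hence equals $y$ or differs from it by a swap.
Thus $f(y)\leq\E[f]+v$, which is \eqref{eq:scalar}.

Otherwise, some coordinates are still nonconstant given $x_i=1$. By homogeneity,
$\sum_j\Cov(f,x_j\mid x_i=1)=0$. The constant coordinates contribute nothing to this
sum, so some nonconstant coordinate $j$, necessarily different from $i$, has
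$\Cov(f,x_j\mid x_i=1)\geq0$. In other words,
\[
  m_1\geq m_0,\qquad\text{where }m_b=\E[f\mid x_i=1,\ x_j=b].
\]
Let $q=\Prob[x_j=1\mid x_i=1]$ and $p=\Prob[x_j=1]$, so that $q\leq p$ by negative
correlation. For $b=0,1$, the measure $\pi(\,\cdot\mid x_j=b)$ is balanced, has
smaller support than $\pi$, and gives positive probability to $x_i=1$. By induction,
$m_b\leq\E[f\mid x_j=b]+v$. Hence
\begin{align*}
  \E[f\mid x_i=1]
  &=q\,m_1+(1-q)\,m_0\\
  &\leq p\,m_1+(1-p)\,m_0
     &&\text{(as $q\leq p$ and $m_1\geq m_0$)}\\
  &\leq p\,\E[f\mid x_j=1]+(1-p)\,\E[f\mid x_j=0]+v
     &&\text{(by induction)}.
\end{align*}
The last line equals $\E[f]+v$.
\end{proof}

\section{A Bernstein Inequality from Conditional Means}

We now turn Theorem~\ref{thm:mean} into a tail bound. All that we need about
matrices is the following version of Hoeffding's lemma. The second derivative
estimate in its proof is standard (see for example \cite{Nes07}), as is the use of
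such estimates to control martingale increments \cite{Pin94}.

\begin{lemma}\label{lem:step}
Let $\bA\in\mathbb{S}_d$ be fixed, and let $\bH$ be a random matrix taking finitely
many values in $\mathbb{S}_d$, with $\E[\bH]=0$ and $\|\bH\|\leq v$. Then
\[
  \E\big[\Tr e^{\bA+\bH}\big]\leq e^{v^2/2}\Tr e^{\bA}.
\]
\end{lemma}

\begin{proof}
Fix a value of $\bH$ and put $\bM=\bA+s\bH$, so that
$\frac{d}{ds}\Tr e^{\bM}=\Tr[\bH e^{\bM}]$. At a given $s$, let
$\lambda_1,\ldots,\lambda_d$ be the eigenvalues of $\bM$, and let $h_{ab}$ be the
entries of $\bH$ in a corresponding orthonormal eigenbasis. Differentiating the
power series once more gives
\[
  \frac{d^2}{ds^2}\Tr e^{\bM}
  =\sum_{m\geq1}\frac{1}{m!}\sum_{r=0}^{m-1}\Tr\big[\bH\bM^{r}\bH\bM^{m-1-r}\big]
  =\sum_{a,b}h_{ab}^2\,\frac{e^{\lambda_a}-e^{\lambda_b}}{\lambda_a-\lambda_b},
\]
where the quotient means $e^{\lambda_a}$ if $\lambda_a=\lambda_b$. This quotient is
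the average of the exponential function between $\lambda_a$ and $\lambda_b$, so by
convexity it is at most $(e^{\lambda_a}+e^{\lambda_b})/2$. Since $h_{ab}=h_{ba}$ and
$\sum_b h_{ab}^2\leq\|\bH\|^2$, we get
\[
  \frac{d^2}{ds^2}\Tr e^{\bM}\leq\sum_a e^{\lambda_a}\sum_b h_{ab}^2\leq v^2\Tr e^{\bM}.
\]
Now let $\varphi(s)=\E[\Tr e^{\bA+s\bH}]$. We have
$(\log\varphi)''\leq\varphi''/\varphi\leq v^2$, and $\varphi'(0)=0$ because
$\E[\bH]=0$. Therefore $\log\varphi(1)\leq\log\varphi(0)+v^2/2$.
\end{proof}

We apply the lemma once for each element of the random set. Following \cite{PP14},
the elements are revealed in a random order. We write this as an induction on $k$,
as \cite{KKS22} do for sums of matrices.

\begin{theorem}\label{thm:mgf}
If $\pi$ is balanced and $k$-homogeneous and $\bF$ has swap bound $v$, then
\[
  \E\big[\Tr e^{\bF}\big]\leq e^{kv^2/2}\Tr e^{\E[\bF]}.
\]
\end{theorem}

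\begin{proof}
If $k=0$, then $\pi$ is a point mass and equality holds. If $k\geq1$, draw
$x\sim\pi$ and let $I$ be a uniformly random index with $x_I=1$. The outcome $(x,i)$
has probability $\pi(x)x_i/k$, so the law of $x$ given $I=i$ is
$\pi(\,\cdot\mid x_i=1)$. Once coordinate $i$ is deleted, this law is balanced and
$(k-1)$-homogeneous, and $\bF$ still has swap bound $v$. The random matrix
$\bH=\E[\bF\mid I]-\E[\bF]$ has mean zero, and $\|\bH\|\leq v$ by
Theorem~\ref{thm:mean}. Applying the induction hypothesis given $I$, and then
Lemma~\ref{lem:step}, we obtain
\[
  \E\big[\Tr e^{\bF}\big]
  \leq e^{(k-1)v^2/2}\,\E\big[\Tr e^{\E[\bF]+\bH}\big]
  \leq e^{kv^2/2}\Tr e^{\E[\bF]}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:balanced}, $\pi$ is balanced. Subtracting a constant matrix, we may
assume that $\E[\bF]=0$. Put $v=2L$ and let $\theta>0$. If $\|\bF(x)\|\geq t$, then
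$\Tr e^{\theta\bF(x)}+\Tr e^{-\theta\bF(x)}\geq e^{\theta t}$. Both $\theta\bF$ and
$-\theta\bF$ have swap bound $\theta v$, so Markov's inequality and
Theorem~\ref{thm:mgf} give
$\Prob[\|\bF(x)\|\geq t]\leq2d\,e^{-\theta t+k\theta^2v^2/2}$. With
$\theta=t/(kv^2)$ this becomes
\begin{equation}\label{eq:tail}
  \Prob\big[\|\bF(x)-\E[\bF]\|\geq t\big]\leq2d\exp\Big(-\frac{t^2}{2kv^2}\Big).
\end{equation}
Since $2kv^2=8kL^2\leq32(kL^2+t\sqrt{k}L)$, both bounds follow.
\end{proof}

\section{Comparison with \texorpdfstring{\cite{AP21}}{[AP21]}}\label{sec:comparison}

The most direct earlier route that we know of is the martingale argument of
\cite{PP14}, as extended to matrices in \cite[Theorem 2.5]{AP21}. In our setting that
theorem gives the bound $2d\exp(-t^2/(64kL^2))$. Traced back to the definition of
stability, the route has five steps.
\begin{enumerate}
  \item Stability gives pairwise negative correlation under every pinning
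        \cite{BBL09}.
  \item The Feder--Mihail induction upgrades this to negative association
        \cite{FM92,BBL09}. Hence the law of the other coordinates given $x_i=0$
        stochastically dominates their law given $x_i=1$.
  \item Strassen's theorem, or the max-flow min-cut theorem, turns this domination
        into a coupling. With homogeneity, this gives the SCP \cite{PP14}.
  \item The coupling bounds the increments of the martingale.
  \item The tail bound follows from the matrix Azuma inequality \cite{Tro12}, which
        is proved using symmetrization and Lieb's concavity theorem.
\end{enumerate}
We keep the first step, as Lemma~\ref{lem:balanced}. Steps 2--4 pass from monotone
events to couplings and then to Lipschitz functions, and Theorem~\ref{thm:mean}
replaces all three. The reason this works is that, for a homogeneous measure, the
inductive step of Feder and Mihail does not use monotonicity. The hypothesis on the
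function matters only at the bottom of the induction, where the whole support lies
within one swap of a single point. Thus Theorem~\ref{thm:mean} costs no more than
the special case of step 2 in which one of the two events is $\{x_i=1\}$.

In step 5, Lieb's theorem serves to keep track of a matrix valued variance. The
hypothesis of Theorem~\ref{thm:main} involves only norms, and for that the
computation in Lemma~\ref{lem:step} is enough. It loses nothing in the exponent
relative to the scalar bound $\exp(-t^2/(8kL^2))$ of \cite{PP14}.

Our argument proves \eqref{eq:tail} for every balanced $k$-homogeneous measure and
every function with swap bound $v>0$ on its support. This includes all homogeneous
measures with the SCP, since the domination in step 2 is part of that property and
implies negative correlation. On the other hand, \cite{AP21} also treat weighted
Hamming distances and bounds with a matrix variance, which we do not.

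\section{Conclusion and Open Questions}

We have derived the matrix Bernstein inequality of \cite{Kat20}, in subgaussian
form, from pairwise negative correlation by two short inductions and one second
derivative.

The proof of Theorem~\ref{thm:mean} uses negative correlation in both of its cases,
and the uniform measure on the bases of a matroid need not have this property. The
bound \eqref{eq:tail} nevertheless holds for every matroid \cite{Erc26}. It would be
interesting to know whether that result has an equally elementary proof, using the
signature of the Hessian of $g_\pi$ but no matrix entropy.

\end{document}
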